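# The total variation flow on metric measure spaces without approximate solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buffa, Collins and Pacchiano Camacho proved existence, uniqueness and time regularity of variational solutions to the total variation flow on metric measure spaces. We give a short, self-contained proof with no time discretization, regularization or mollification. We solve the variational inequality directly on a ball of $H^1(0,T;L^2)$, where it is an elementary convex problem. The ball is invariant under time delay. Comparing the solution with its own delay gives the sharp energy estimate and shows that the constraint is inactive. The same construction gives uniqueness.

## 1. The theorem

The setting is that of [BCP]. The space $(\mathcal X,d,\mu)$ is a complete, separable, connected metric space with a doubling measure and a $(1,1)$-Poincaré inequality. The sets $\Omega\Subset\Omega^*$ are bounded and open. We use only that $\mu(\Omega^*)<\infty$ and that $L^1_{\rm loc}(\Omega^*)$ is metrizable, which holds because $\mathcal X$ is proper.

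Following Miranda [Mir], the total variation is
$$
\|Dw\|(\Omega^*)=\inf\Big\{\liminf_{i\to\infty}\int_{\Omega^*}g_{w_i}\,d\mu:\ w_i\in \mathrm{Lip}_{\rm loc}(\Omega^*),\ w_i\to w\text{ in }L^1_{\rm loc}(\Omega^*)\Big\},
$$
where $g_{w_i}$ is the minimal $1$-weak upper gradient. Fix $u_0\in L^2(\Omega^*)\cap BV(\Omega^*)$. Let $BV_{u_0}(\Omega)$ be the set of $w\in BV(\Omega^*)$ with $w=u_0$ a.e. on $\Omega^*\setminus\Omega$, and write $\Omega^*_T=\Omega^*\times(0,T)$.

The class $L^1_w(0,T;BV_{u_0}(\Omega))$ consists of the $v\in L^1(\Omega_T^*)$ such that:

- $v(t)\in BV_{u_0}(\Omega)$ for a.e. $t$, and $\int_0^T\|Dv(t)\|(\Omega^*)\,dt<\infty$;
- $t\mapsto\int v(t)\operatorname{div}\mathfrak d\,d\mu$ is measurable for every bounded derivation $\mathfrak d$ with bounded divergence and compact support in $\Omega^*$.

The second condition is automatic by Fubini's theorem, since $\operatorname{div}\mathfrak d\in L^\infty$. Derivations play no further role.

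**Definition** ([BCP, Definition 2.8]). A *variational solution on $(0,T)$*, for $T<\infty$, is a map $u\in L^1_w(0,T;BV_{u_0}(\Omega))\cap C([0,T];L^2(\Omega^*))$ such that
$$
\begin{aligned}
\int_0^T\|Du(t)\|(\Omega^*)\,dt\le{}&\int_0^T\Big[\int_{\Omega^*}\partial_tv\,(v-u)\,d\mu+\|Dv(t)\|(\Omega^*)\Big]dt\\
&-\tfrac12\|(v-u)(T)\|^2_{L^2(\Omega^*)}+\tfrac12\|v(0)-u_0\|^2_{L^2(\Omega^*)}
\end{aligned}\tag{1}
$$
for all $v\in L^1_w(0,T;BV_{u_0}(\Omega))$ with $\partial_tv\in L^2(\Omega^*_T)$ and $v(0)\in L^2(\Omega^*)$. A *global* variational solution is one that is a variational solution for every finite $T$.

**Theorem.**

1. *There is a unique global variational solution $u$. Every variational solution on a finite interval $(0,T)$ is the restriction of $u$.*
2. *We have $u(0)=u_0$ and $\partial_tu\in L^2(\Omega^*\times(0,\infty))$, and for every $T>0$,*
$$
\int_0^T\!\!\int_{\Omega^*}|\partial_tu|^2\,d\mu\,dt+\|Du(T)\|(\Omega^*)\le\|Du_0\|(\Omega^*).\tag{2}
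$$
*In particular, $u\in C^{0,1/2}([0,T];L^2(\Omega^*))$, and for $0\le t_1<t_2<\infty$,*
$$
\frac1{t_2-t_1}\int_{t_1}^{t_2}\|Du(t)\|(\Omega^*)\,dt\le\|Du_0\|(\Omega^*).
$$
3. *The solution is a parabolic minimizer: for every Lipschitz $\varphi$ with compact support in $\Omega\times(0,T)$,*
$$
\int_0^T\Big[\int_{\Omega^*}u\,\partial_t\varphi\,d\mu+\|Du(t)\|(\Omega^*)\Big]dt\le\int_0^T\|D(u+\varphi)(t)\|(\Omega^*)\,dt .
$$

This contains both main results of [BCP], Theorems 2.9 and 2.10, as well as its Proposition 6.2.

## 2. Earlier proofs and what is new

**Elliptic regularization.** The proof in [BCP] follows Bögelein, Duzaar and Marcellini [BDM]. It minimizes exponentially weighted functionals depending on a parameter $\varepsilon$, obtains uniform bounds by time mollification, and lets $\varepsilon\to0$. It uses a compactness theorem for $BV$-valued maps and the representation of the total variation by derivations. Uniqueness uses a lattice inequality for the total variation.

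**Semigroup theory.** The shortest earlier route I know applies the Kōmura–Brezis theorem [Ko, Br] on gradient flows of convex functionals. Ambrosio and Di Marino [AD] used this theory for the total variation on metric measure spaces. Górny and Mazón [GM] used it for the Dirichlet problem on sufficiently regular domains, and showed that their solutions are consistent with those of [BCP]. See [KY] for the identification of variational and semigroup solutions in a Euclidean setting.

On this route the existence proof lies inside the quoted theorem. Its standard proofs use the Yosida approximation [Br] or the implicit Euler scheme [NSV, AGS]. Written out in full, the route has five stages:

1. Construct the resolvent.
2. Build approximate solutions from it.
3. Estimate them uniformly.
4. Extract a limit and show that it solves the problem.
5. Show that an arbitrary variational solution on $(0,T)$ equals this limit. Such a solution is not assumed to have a time derivative, or to satisfy (1) on shorter intervals.

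**Duality.** The Brezis–Ekeland principle [BE] leads to existence proofs by minimax and self-duality arguments, due to Auchmuty [Au] and to Ghoussoub and Tzou [GT]; see also [Gh]. These use the Fenchel conjugate of the energy. As far as I know, they either impose growth conditions or remove them by regularization.

**What is new.** The contribution is the proof; the abstract existence statement behind it is classical. The key observation is that the ball $\{\|\partial_tv\|_{L^2}\le R\}$ is weakly compact and also invariant under time delay. Compactness gives a solution on the ball. One comparison with the delayed solution then removes the constraint and proves (2).

Thus stages 1, 2 and 4 are replaced by one short lemma on convex functions, proved below. Stage 3 becomes a single test, applied to the solution itself. Stage 5 becomes the sum of two inequalities. No resolvents, subdifferentials, conjugate functions or families of approximate solutions occur. The only facts needed about $BV$ are convexity and lower semicontinuity of the total variation.

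The individual devices have well-known sources:

- Lemma 1 is the convex case of Ky Fan's inequality [Fan]. The sum of squared positive parts in its proof goes back to Brown and von Neumann [BN].
- Solving a variational inequality on a ball and showing that the solution is interior is standard for elliptic problems [KS].
- Time translation is a classical regularity tool [Li].
- The uniqueness step is Minty's maximality argument [Min].

I have not found their combination into a direct existence proof in the literature.

Besides basic integration theory, we take two things for granted. The first is that bounded closed convex subsets of a Hilbert space are weakly compact. The second is the elementary calculus of Hilbert-valued functions: Lebesgue points, the embedding $H^1\subset C^0$, the product rule, and $L^2$-convergence of difference quotients.

## 3. Notation and reduction

Let $H=L^2(\Omega^*)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Define $E:H\to[0,\infty]$ by
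$$
E(w)=\begin{cases}\|Dw\|(\Omega^*)&\text{if }w=u_0\text{ a.e. on }\Omega^*\setminus\Omega,\\ +\infty&\text{otherwise.}\end{cases}
$$
Then **$E$ is convex and lower semicontinuous, and $E(u_0)<\infty$.**

Indeed, a convex combination of weak upper gradients is a weak upper gradient of the corresponding combination of functions. So the total variation is convex. A diagonal argument in its definition shows that it is lower semicontinuous in $L^1_{\rm loc}(\Omega^*)$, and hence in $H$. Finally, the boundary condition defines a closed affine subspace of $H$.

Fix $T<\infty$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(0,T;H)=L^2(\Omega_T^*)$, and put
$$
V=H^1(0,T;H),\qquad \Phi(v)=\int_0^TE(v(t))\,dt .
$$
The integrand is measurable because $E$ is Borel. The functional $\Phi$ is convex. It is lower semicontinuous on $V$ by Fatou's lemma, since convergence in $V$ implies convergence in $H$ at each time.

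A map $v\in L^2(0,T;H)$ belongs to $L^1_w(0,T;BV_{u_0}(\Omega))$ exactly when $\Phi(v)<\infty$. So the comparison maps in (1) are the $v\in V$ with $\Phi(v)<\infty$, and (1) reads
$$
\Phi(u)\le\Phi(v)+(v',v-u)-\tfrac12|v(T)-u(T)|^2+\tfrac12|v(0)-u_0|^2.\tag{3}
$$

## 4. A lemma on convex functions

Write $r_+=\max\{r,0\}$.

**Lemma 1.** *Let $K$ be a nonempty bounded convex subset of a Hilbert space. Let $G:K\times K\to\mathbb R$ be convex in the first variable and concave in the second, with $G(v,v)=0$. Suppose that each $G(\cdot,v)$, extended by $+\infty$ outside $K$, is lower semicontinuous. Then there is $u\in K$ with $G(u,v)\le0$ for all $v\in K$.*

*Proof.* The sets $\{u\in K:G(u,v)\le0\}$ are bounded, closed and convex, hence weakly compact. By the finite intersection property, it suffices to treat finitely many $v_1,\dots,v_n\in K$.

The function $F=\sum_i G(\cdot,v_i)_+^2$ also has bounded closed convex sublevel sets, so it has a minimizer $u\in K$. Put $a_i=G(u,v_i)_+$. We must show that all $a_i$ vanish.

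If they do not, let $w=\sum_i a_iv_i/\sum_i a_i\in K$. Concavity and $G(w,w)=0$ give $\sum_i a_iG(w,v_i)\le0$. By minimality and convexity, for $0\le s\le1$,
$$
F(u)\le F\big((1-s)u+sw\big)\le p(s):=\sum_i\big((1-s)G(u,v_i)+sG(w,v_i)\big)_+^2 .
$$
This is impossible, because $p(0)=F(u)$ and
$$
p'(0)=2\sum_i a_iG(w,v_i)-2\sum_i a_i^2<0.\qquad\blacksquare
$$

## 5. The construction

Existence needs only the case $\lambda=0$ of the next proposition, where $Au=u'$. The case $\lambda=1$ will give uniqueness.

**Proposition 2.** *Let $\lambda\ge0$ and $z\in L^2(0,T;H)$, and write $Au=u'+\lambda(u-z)$. There is $u\in V$ with $u(0)=u_0$ and $\Phi(u)<\infty$ such that, for a.e. $t$,*
$$
E(u(t))+\langle Au(t),u(t)-w\rangle\le E(w)\qquad\text{for all }w\in H.\tag{4}
$$
*Moreover,*
$$
(Au,u')+E(u(T))\le E(u_0).\tag{5}
$$

*Proof.* **Step 1: solve on a ball.** Fix $R>0$ with $R^2>E(u_0)+\lambda R\|z-u_0\|$, and set
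$$
K=\{v\in V:\ v(0)=u_0,\ \|v'\|\le R,\ \Phi(v)<\infty\},
$$
$$
G(u,v)=\Phi(u)-\Phi(v)+(Au,u-v).
$$
The set $K$ is bounded and convex in $V$, and contains the constant map $u_0$. Clearly $G(v,v)=0$, and $G$ is concave in $v$. It is convex in $u$, because on $K$ the quadratic part of $(Au,u-v)$ equals
$$
(u',u)+\lambda\|u\|^2=\tfrac12|u(T)|^2-\tfrac12|u_0|^2+\lambda\|u\|^2 .
$$
The extension of $G(\cdot,v)$ by $+\infty$ is lower semicontinuous. Indeed, on the closed set $\{u(0)=u_0,\ \|u'\|\le R\}$ it is $\Phi$ plus a continuous function, and elsewhere it is $+\infty$. Lemma 1 therefore gives $u\in K$ with
$$
G(u,v)\le0\qquad\text{for all }v\in K.\tag{6}
$$

**Step 2: compare $u$ with its delay.** Extend $u$ by $u_0$ to negative times, and put $u_h(t)=u(t-h)$ for $0<h<T$. Then $u_h(0)=u_0$, $\|u_h'\|\le\|u'\|$, and
$$
\Phi(u_h)=\Phi(u)+hE(u_0)-\int_{T-h}^TE(u(t))\,dt .
$$
Thus $u_h\in K$, and (6) gives
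$$
\Big(Au,\frac{u-u_h}{h}\Big)+\frac1h\int_{T-h}^TE(u(t))\,dt\le E(u_0).
$$
As $h\to0$, the difference quotient tends to $u'$ in $L^2(0,T;H)$. Since $t\mapsto E(u(t))$ is lower semicontinuous, (5) follows.

Now $(u-u_0,u')=\frac12|u(T)-u_0|^2\ge0$ and $E\ge0$. Hence (5) yields
$$
\|u'\|^2\le E(u_0)+\lambda(z-u_0,u')\le E(u_0)+\lambda R\|z-u_0\|<R^2 .
$$
So the constraint $\|u'\|\le R$ is inactive.

**Step 3: vary freely.** Let $E(w)<\infty$ and $0\le\zeta\in C_c^1(0,T)$. Put $v=u+s\zeta(w-u)$. For small $s>0$ we have $s\zeta\le1$ and, by Step 2, $\|v'\|\le R$. Convexity gives
$$
E(v)\le E(u)+s\zeta\big(E(w)-E(u)\big)\quad\text{a.e. in }(0,T).
$$
Thus $v\in K$, and (6) gives
$$
\int_0^T\zeta\,\big[E(u)+\langle Au,u-w\rangle-E(w)\big]\,dt\le0 .
$$
Since $\zeta$ is arbitrary, the bracket is nonpositive at each of its Lebesgue points. These include the common Lebesgue points of the integrable functions $Au$ and $E(u)+\langle Au,u\rangle$, which form a set of full measure independent of $w$. This proves (4), the case $E(w)=\infty$ being trivial. $\blacksquare$

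## 6. Proof of the theorem

Call $u\in V$ a *strong solution* on $(0,T)$ if $u(0)=u_0$, $\Phi(u)<\infty$ and, for a.e. $t$,
$$
E(u(t))\le E(w)+\langle u'(t),w-u(t)\rangle\qquad\text{for all }w\in H.\tag{7}
$$

**There is a unique strong solution, and it satisfies (2).** Proposition 2 with $\lambda=0$ gives a strong solution, and (5) is then exactly (2). If $u$ and $\tilde u$ are strong solutions, insert each into the other's inequality (7) and add. This gives $\frac{d}{dt}|u-\tilde u|^2\le0$ a.e., so $u=\tilde u$.

Strong solutions restrict to shorter intervals. Hence those for different $T$ agree and define a single map $u$ on $[0,\infty)$, which satisfies (2) for every $T$.

**The strong solution is a variational solution.** Given a comparison map $v$, take $w=v(t)$ in (7) and use
$$
\langle u',v-u\rangle=\langle v',v-u\rangle-\tfrac12\tfrac{d}{dt}|v-u|^2 .
$$
Integration over $(0,T)$ gives (3).

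**Every variational solution is strong.** Let $z$ be a variational solution on $(0,T)$. Apply Proposition 2 with this $z$ and $\lambda=1$, and call the resulting map $v$. Taking $w=z(t)$ in (4) and integrating gives
$$
\Phi(v)+(v',v-z)+\|v-z\|^2\le\Phi(z).
$$
On the other hand, $v$ is a comparison map with $v(0)=u_0$. So (3), applied to $z$, gives
$$
\Phi(z)\le\Phi(v)+(v',v-z).
$$
All terms are finite, so $v=z$. Then $Av=v'$, and (4) says that $z$ is a strong solution. Therefore $z=u$ on $[0,T]$. This proves part 1.

**The remaining assertions.** Letting $T\to\infty$ in (2) gives $\int_0^\infty|u'|^2\,dt\le E(u_0)$. By the Cauchy–Schwarz inequality,
$$
|u(t)-u(s)|\le E(u_0)^{1/2}\,|t-s|^{1/2}.
$$
Also, (2) gives $E(u(t))\le E(u_0)$ for every $t$, which implies the averaged bound. This proves part 2.

For part 3, take $w=u(t)+\varphi(t)$ in (7). This function equals $u_0$ a.e. outside $\Omega$, so $E(w)=\|Dw\|(\Omega^*)$. Integrate over $(0,T)$ and use $(u',\varphi)=-(u,\varphi')$. $\blacksquare$

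**Remark.** The Poincaré inequality and connectedness were never used. The proof of parts 1 and 2, with (3) as the definition of a solution, applies unchanged to any convex lower semicontinuous $E:H\to[0,\infty]$ on a real Hilbert space with $E(u_0)<\infty$.
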